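\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\uv}{\hat{\bm u}}
\newcommand{\vv}{\mathbf v}
\newcommand{\wv}{\mathbf w}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\ev}{\operatorname{ev}}

\title{Closed-form steady state, inertia--dimension duality and re-entrant shape transitions of inertial active Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the steady-state moment hierarchy for the velocity of a free inertial active Brownian particle (ABP). Moments of every order, in any dimension $d$ and at any inertia $M$ and activity $\Pe$, are given by explicit finite sums over Young diagrams. They determine the velocity distribution through a series that converges for all parameter values. Transposing the diagrams gives an exact duality: a scaled velocity component has the same distribution at $(d,M,\Pe)$ and at $(1+(d-1)M,\,1/M,\,M\Pe)$. We use these results to prove that the re-entrance known from the kurtosis is a change in the shape of the distribution. The density decreases monotonically with speed for $M\le d/\Pe^2$ and, at every activity, for $M\ge (d+1)/(d-1)$. At large activity it is ring-shaped on an intermediate interval that starts at $M=d/\Pe^2+O(\Pe^{-4})$. The results also hold for the position of an overdamped ABP in a harmonic trap.
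\end{abstract}

\section{Introduction}

Self-propelled particles turn a local supply of energy into persistent motion, and their steady states need not be of Boltzmann form~\cite{Bechinger}. For colloidal swimmers the velocity relaxes so quickly that inertia can be dropped. This is not so for vibrated grains and small robots, whose velocity lags behind their heading and can have a bimodal distribution~\cite{Scholz,Lowen,Herrera}. A minimal model for them is the active Brownian particle (ABP) with translational inertia.

Patel and Chaudhuri~\cite{PC} derived a hierarchy for the moments of this model in $d$ dimensions and solved it up to fourth order. From the kurtosis they found that the steady-state velocity passes from Gaussian to non-Gaussian and back as the inertia $M$ grows. They obtained the distribution itself in the limits of small and large $M$, and estimated the two crossovers heuristically. Low-order calculations of this kind have since been extended to resetting, chirality and torque~\cite{PatelShee,Muhsin,Pattanayak}.

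The velocity of a free inertial ABP obeys the same equation as the position of an overdamped ABP in a harmonic trap~\cite{PC,CD}, and more is known about that problem. In two dimensions there are recursions for the moments~\cite{Basu} and series solutions with recursively defined coefficients~\cite{Malakar,Caraglio}. The closest work to ours is that of Frydel~\cite{Frydel}. He derived a moment recursion in any dimension, for which he found no general solution, and located the athermal shape transition numerically. He also observed that his tabulated moments for $d=2$, $M=2$ coincide with those for $d=3$, $M=1/2$. Nakul and Gopalakrishnan~\cite{Nakul} placed the athermal transition at $M=(d+1)/(d-1)$ on the basis of a closure approximation and simulations. For run-and-tumble particles (RTP) the steady state has now been found in all dimensions~\cite{Gueneau}, by a method that relies on the renewal of the heading at each tumble. To our knowledge, no general formula for the ABP moments has been given, and the boundaries of the ring-shaped state have not been bounded rigorously.

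In this paper we solve the steady-state hierarchy at all orders. The solution, Eq.~\eqref{main}, is a finite sum over Young diagrams and is our first result. Our second result is a duality that exchanges inertia with dimension, Eq.~\eqref{dual}. It proves the coincidence noticed in Ref.~\cite{Frydel} and extends it to every $d$ and $M$. Our third result is a proof of re-entrance in the shape of the distribution, with explicit boundaries, Eq.~\eqref{reentrance}.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:solution} solves the moment equations. Section~\ref{sec:vel} gives the velocity statistics and the duality, and Section~\ref{sec:phase} treats the phase diagram. We compare with related models in Section~\ref{sec:disc} and conclude in Section~\ref{sec:conc}. The appendices contain the properties of Jack functions that we use and two supporting derivations.

\section{Model}
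\label{sec:model}

We use the units of Ref.~\cite{PC}. Time is measured in the inverse rotational diffusivity $D_r^{-1}$, and velocity in $\sqrt{DD_r}$, where $D$ is the translational diffusivity. In $d\ge2$ dimensions the velocity obeys
\begin{equation}
M\,\dd\vv=-(\vv-\Pe\,\uv)\,\dd t+\sqrt2\,\dd\mathbf B .
\label{langevin}
\end{equation}
Here $M>0$ is the inertial relaxation time, $\Pe>0$ is the P\'eclet number and $\mathbf B$ is a standard Wiener process. The heading $\uv$ diffuses on the unit sphere, independently of $\mathbf B$, with generator $\nabla_u^2$. All averages below refer to the steady state. Integrating Eq.~\eqref{langevin} from the infinite past gives
\begin{equation}
\sqrt M\,\vv=R\,\wv+\mathbf g,\qquad
\wv=\frac1M\int_0^\infty e^{-s/M}\,\uv(-s)\,\dd s,\qquad R^2=M\Pe^2 ,
\label{split}
\end{equation}
where $\mathbf g$ is a standard Gaussian vector independent of the heading. The vector $\wv$ is isotropic and satisfies $|\wv|\le1$. Its distribution is therefore fixed by the moments of one component, $w_1$.

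The component $x=u_1$ is itself a reversible diffusion, with generator
\begin{equation}
\mathcal L_d=(1-x^2)\p_x^2-(d-1)\,x\,\p_x
\label{gegen}
\end{equation}
and stationary density proportional to $(1-x^2)^{(d-3)/2}$. We write $\xi_d$ for a random variable with this density. The diffusion exists for every real $d>1$, so $w_1$ and $v_1$ are also defined for non-integer $d$.

\section{Solution of the moment equations}
\label{sec:solution}

\subsection{The hierarchy}

It helps to treat a slightly larger family. Let $X(t)\in[0,1]$ be the stationary Jacobi diffusion with generator $L$, and let $S$ be its exponentially weighted past:
\begin{equation}
L=\e_2X(1-X)\p_X^2+(b-cX)\p_X,\qquad
S=\e_1\int_0^\infty e^{-\e_1s}X(-s)\,\dd s .
\label{jacobi}
\end{equation}
The parameters satisfy $\e_1,\e_2>0$ and $0<b<c$. Multiplying all four by a constant only changes the unit of time. With time in units of $M$, the ABP corresponds to
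\begin{equation}
X=\frac{1+u_1}2,\quad S=\frac{1+w_1}2,\quad
\e_1=1,\quad \e_2=M,\quad c=2b=(d-1)M .
\label{dict}
\end{equation}

Since $\dot S=\e_1(X-S)$, the pair $(S,X)$ has generator $L+\e_1(X-S)\p_S$. Applying it to $S^mX^n$ and using stationarity gives, for $\mu_{m,n}=\la S^mX^n\ra$,
\begin{equation}
\bigl[\e_1m+nc+\e_2n(n-1)\bigr]\mu_{m,n}
=\e_1m\,\mu_{m-1,n+1}+n\bigl[b+\e_2(n-1)\bigr]\mu_{m,n-1}.
\label{rec}
\end{equation}
For the ABP this is the hierarchy of Refs.~\cite{PC,Frydel} in shifted variables. Induction on $m+n$, and then on $m$, shows that it has a unique solution with $\mu_{0,0}=1$. This solution is a rational function of the parameters and is regular when they are positive. In terms of the formal series $F(z,y)=\sum_{m,n}\mu_{m,n}z^my^n/(m!\,n!)$, Eq.~\eqref{rec} reads
\begin{equation}
\e_1z(\p_z-\p_y)F+\e_2y^2(\p_y^2-\p_y)F+y(c\,\p_y-b)F=0 .
\label{pde}
\end{equation}

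\subsection{Sum over Young diagrams}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ of $N=|\lambda|$ is drawn as a diagram with $\lambda_i$ boxes in row $i$. The box $\square=(i,j)$ has $a$ boxes to its right and $l$ boxes below it. Its content is
\begin{equation}
\chi_\square=(i-1)\e_1+(j-1)\e_2 .
\end{equation}
We shall prove that, for every $N$, $\la S^N\ra=Z_N(b,c)$, where
\begin{equation}
\boxed{\;Z_N(b,c)=N!\,(\e_1\e_2)^N\sum_{|\lambda|=N}\ \prod_{\square\in\lambda}
\frac{b+\chi_\square}{(c+\chi_\square)\,[\e_2(a+1)-\e_1l]\,[\e_1(l+1)-\e_2a]}\;}
\label{main}
\end{equation}
This is an identity between rational functions. If $\e_1/\e_2$ is irrational, every term is finite. If it is rational, single terms can have poles. These cancel in the sum, which is then evaluated as a limit.

Sums of this form are known in other settings. They are the coefficients of a specialised confluent hypergeometric function of matrix argument~\cite{Kaneko}, and they occur in Nekrasov's instanton counting~\cite{Nekrasov}. The known link between instanton sums and second-order equations like Eq.~\eqref{pde}~\cite{AGGTV} suggested the form~\eqref{main}. The proof below is independent of that link. It uses commutators with the Laplace--Beltrami operator, a technique taken from the theory of Jack functions~\cite{Lassalle,BCD}.

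\subsection{Derivation}

Treat $b,c,\e_1,\e_2$ as indeterminates. Consider polynomials in auxiliary variables $p_1,p_2,\dots$, with $\deg p_k=k$, and write $\p_k=\p/\p p_k$. The Jack functions $J_\lambda$ are a basis of this space, with $J_\lambda$ homogeneous of degree $|\lambda|$. They diagonalise the operator
\begin{equation}
\cD=\frac12\sum_{i,j\ge1}\bigl[(i+j)\,p_ip_j\p_{i+j}-\e_1\e_2\,ij\,p_{i+j}\p_i\p_j\bigr]
+\frac{\e_1+\e_2}2\sum_{i\ge1}i(i-1)\,p_i\p_i ,
\label{D}
\end{equation}
with eigenvalues $C_\lambda=\sum_{\square\in\lambda}\chi_\square$. The standard properties (J1)--(J5) that we need are listed in Appendix~\ref{app:jack}. Let $\ev$ denote evaluation at $p_1=1$, $p_2=p_3=\dots=0$, so that $\ev J_\lambda=1$. Define a linear functional $\Phi$ by
\begin{equation}
\Phi(J_\lambda)=\prod_{\square\in\lambda}\frac{b+\chi_\square}{c+\chi_\square}.
\label{Phi}
\end{equation}
We show that
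\begin{equation}
\mu_{m,n}=\Phi\bigl(p_1^m\,J_{(n)}\bigr),
\label{joint}
\end{equation}
where $(n)$ is the diagram with a single row. Setting $n=0$ and expanding $p_1^m$ by (J5) then gives Eq.~\eqref{main}. The proof combines two identities for $\Phi$, which involve the commutators
\begin{equation}
W=[\cD,p_1]=-\e_1\e_2\sum_{j\ge1}j\,p_{j+1}\p_j,\qquad
U=[\p_1,\cD]=\sum_{j\ge1}(j+1)\,p_j\p_{j+1}.
\end{equation}

\paragraph{Adding a box.}
By (J3), $p_1J_\lambda=\sum_\square\kappa_\square J_{\lambda+\square}$, where the sum runs over the boxes that can be added to $\lambda$. By (J2), $WJ_\lambda=\sum_\square\kappa_\square\chi_\square J_{\lambda+\square}$. Every term of $W$ contains a factor $p_k$ with $k\ge2$, so $\ev(WJ_\lambda)=0$. Applying $\ev$ to the two expansions thus gives $\sum\kappa_\square=1$ and $\sum\kappa_\square\chi_\square=0$. Equation~\eqref{Phi} implies $(c+\chi_\square)\Phi(J_{\lambda+\square})=(b+\chi_\square)\Phi(J_\lambda)$. Multiplying by $\kappa_\square$ and summing, we get
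\begin{equation}
\Phi\bigl((W+c\,p_1-b)f\bigr)=0
\label{idA}
\end{equation}
for $f=J_\lambda$, and hence for all $f$.

\paragraph{Removing a box.}
In the same way, $\p_1J_\lambda=\sum_\square\kappa'_\square J_{\lambda-\square}$ and $UJ_\lambda=\sum_\square\kappa'_\square\chi_\square J_{\lambda-\square}$. Applying $\ev$ gives
\[
\sum_\square\kappa'_\square=|\lambda|,\qquad
\sum_\square\kappa'_\square\chi_\square=2\ev(\p_2J_\lambda)=2\ev(\cD J_\lambda)=2C_\lambda .
\]
The second relation holds because $2p_1\p_2$ is the only term of $U$, and $p_1^2\p_2$ the only term of $\cD$, that survives $\ev$. Therefore
\[
\Phi\bigl((U+b\,\p_1)J_\lambda\bigr)=\sum_\square\kappa'_\square(c+\chi_\square)\,\Phi(J_\lambda)=(c|\lambda|+2C_\lambda)\,\Phi(J_\lambda).
\]
With the degree operator $\mathcal N=\sum_kk\,p_k\p_k$, this says that for all $f$
\begin{equation}
\Phi\bigl((2\cD+c\,\mathcal N-U-b\,\p_1)f\bigr)=0 .
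\label{idB}
\end{equation}

\paragraph{Closing the equations.}
Take $f=e^{zp_1}H$, where by (J4)
\[
H=\sum_{n\ge0}J_{(n)}\frac{y^n}{n!}=\exp\Bigl(\sum_{k\ge1}\frac{\e_2^{k-1}y^k}{k}\,p_k\Bigr).
\]
Direct differentiation gives
\begin{gather*}
p_1f=\p_zf,\qquad \p_1f=(z+y)f,\qquad \mathcal Nf=(z\p_z+y\p_y)f,\\
Uf=\e_2y^2\p_yf,\qquad Wf=-\e_1(\p_y-\p_z)f-\e_1\e_2\,z\,p_2f .
\end{gather*}
The eigenvalue of $J_{(n)}$ is $\e_2n(n-1)/2$, so $2\cD H=\e_2y^2\p_y^2H$. Since $[W,p_1]=-\e_1\e_2p_2$, we also have $e^{-zp_1}\cD e^{zp_1}=\cD+zW-\e_1\e_2z^2p_2/2$. Hence
\[
2\cD f=\e_2y^2\p_y^2f-2\e_1z(\p_y-\p_z)f-\e_1\e_2\,z^2p_2f .
\]
Now subtract $z$ times Eq.~\eqref{idA} from Eq.~\eqref{idB}. The terms containing $p_2f$ cancel, as do those in $c\,z\p_z$ and $bz$. What remains is
\[
\bigl[\e_1z(\p_z-\p_y)+\e_2y^2(\p_y^2-\p_y)+y(c\,\p_y-b)\bigr]\Phi(f)=0,
\]
which is Eq.~\eqref{pde}. Since $\Phi(1)=1$, uniqueness gives $\Phi(f)=F$. This proves Eqs.~\eqref{joint} and \eqref{main}.

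\section{Velocity moments, distribution and duality}
\label{sec:vel}

\subsection{Moments of arbitrary order}

With the parameters~\eqref{dict}, Eq.~\eqref{main} becomes
\begin{equation}
Z_N=\Bigl\la\Bigl(\frac{1+w_1}2\Bigr)^{\!N}\Bigr\ra
=N!\,M^N\sum_{|\lambda|=N}\prod_{(i,j)\in\lambda}
\frac{i-1+M\bigl(j+\frac{d-3}2\bigr)}{[i-1+M(j+d-2)]\,[M(a+1)-l]\,[l+1-Ma]} .
\label{ZABP}
\end{equation}
Let $(x)_N=x(x+1)\cdots(x+N-1)$. Isotropy gives the radial moments of $\wv$,
\begin{equation}
m_N\equiv\la|\wv|^{2N}\ra=\frac{(d/2)_N}{(1/2)_N}\sum_{k=0}^{2N}\binom{2N}{k}(-2)^kZ_k .
\label{mN}
\end{equation}
At fixed $\wv$, the quantity $M|\vv|^2$ is a non-central chi-squared variable. Its moments give
\begin{equation}
\la|\vv|^{2N}\ra=\Bigl(\frac2M\Bigr)^{N}\sum_{k=0}^N\binom Nk\frac{(d/2)_N}{(d/2)_k}\Bigl(\frac{M\Pe^2}2\Bigr)^{k}m_k .
\label{v2N}
\end{equation}
Odd moments of a velocity component vanish, so these formulas give the velocity moments of all orders.

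As a check, the two diagrams with $N=2$ have weights $\e_1/(\e_1-\e_2)$ and $\e_2/(\e_2-\e_1)$. Summing them, we find
\begin{equation}
Z_1=\frac bc,\qquad Z_2-Z_1^2=\frac{b\,(c-b)\,\e_1\e_2}{c^2(c+\e_1)(c+\e_2)} .
\label{Z2}
\end{equation}
For the ABP this gives $m_1=1/[1+(d-1)M]$, as in Ref.~\cite{PC}.

\subsection{Velocity component along the heading}

The same sum describes $v_\parallel=\vv\cdot\uv=\Pe\,w_\parallel+g_\parallel/\sqrt M$, where $g_\parallel$ is a standard Gaussian independent of $w_\parallel=\wv\cdot\uv$. Appendix~\ref{app:cond} shows that
\begin{equation}
\la S^m\,|\,X\ra=\sum_{n=0}^m\binom mn\frac{(\e_1X)^n}{\prod_{k=0}^{n-1}(b+k\e_2)}\;\tilde\mu_{m-n,n},
\label{cond}
\end{equation}
where $\tilde\mu$ is Eq.~\eqref{joint} with $c$ replaced by $c+\e_1$. This gives the moments of any component of $\wv$ at a given heading, and so fixes the joint distribution of $\vv$ and $\uv$. If the first axis is antiparallel to the present heading, then $X=0$ and $S=(1-w_\parallel)/2$. Hence
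\begin{equation}
\Bigl\la\Bigl(\frac{1-w_\parallel}2\Bigr)^{\!N}\Bigr\ra=Z_N(b,c+\e_1).
\label{par}
\end{equation}
Using Eq.~\eqref{Z2}, the mean of $w_\parallel$ is $1/[1+(d-1)M]$ and its variance is $(d-1)M^2/\{[1+(d-1)M]^2(1+dM)\}$. Both agree with Ref.~\cite{PC}.

\subsection{Probability distribution of the velocity}

Since $0\le Z_N\le1$, the characteristic function is given for every $k=|\mathbf k|$ by
\begin{equation}
\la e^{\ii\mathbf k\cdot\vv}\ra=e^{-k^2/2M-\ii k\Pe}\sum_{N\ge0}\frac{(2\ii k\Pe)^N}{N!}\,Z_N .
\end{equation}
Omitting the Gaussian factor gives the athermal case.

For the density, put $r=\sqrt M|\vv|$ and $\sigma=R^2|\wv|^2\in[0,R^2]$. Averaging the Gaussian in Eq.~\eqref{split} over the direction of $\wv$ gives
\begin{equation}
P(\vv)=\Bigl(\frac M{2\pi}\Bigr)^{d/2}\Bigl\la e^{-(r^2+\sigma)/2}\,{}_0F_1\bigl(;\tfrac d2;\tfrac14\sigma r^2\bigr)\Bigr\ra .
\label{mix}
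\end{equation}
We now use the generating function of the Laguerre polynomials,
\[
e^{t}\,{}_0F_1(;\gamma+1;-xt)=\sum_{N\ge0}\frac{L_N^{(\gamma)}(x)\,t^N}{(\gamma+1)_N},
\]
with $t=-\sigma/2$ and $x=r^2/2$. The result is
\begin{equation}
P(\vv)=\Bigl(\frac M{2\pi}\Bigr)^{d/2}e^{-M|\vv|^2/2}\sum_{N\ge0}\frac{m_N}{(d/2)_N}\Bigl(-\frac{M\Pe^2}2\Bigr)^{N}L_N^{(d/2-1)}\Bigl(\frac{M|\vv|^2}2\Bigr).
\label{density}
\end{equation}
For $\gamma,x\ge0$ one has $|L_N^{(\gamma)}(x)|\le(\gamma+1)_Ne^{x/2}/N!$~\cite[\S18.14]{DLMF}. The $N$th term of $P$ is therefore at most $(M/2\pi)^{d/2}e^{-r^2/4}(R^2/2)^N/N!$ in magnitude. This justifies averaging term by term, proves uniform convergence for all $M$ and $\Pe$, and bounds the truncation error. For $d=2$ a Laguerre series of this type was found in Ref.~\cite{Malakar}, with coefficients defined by a recursion. Equations~\eqref{ZABP} and \eqref{mN} give the coefficients explicitly in every dimension.

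\subsection{Duality between inertia and dimension}

Transposing a diagram exchanges $i$ with $j$ and $a$ with $l$. If $\e_1$ and $\e_2$ are exchanged as well, the content is unchanged and the two square brackets in Eq.~\eqref{main} are swapped. Thus $Z_N$ is symmetric in $\e_1$ and $\e_2$. As $S$ is bounded, its whole distribution has this symmetry. In other words, the rate at which the past is forgotten can be exchanged with the strength of the noise. The recursion~\eqref{rec} itself is not symmetric.

For the ABP, the exchange followed by a rescaling by $1/M$ takes $(c,\e_1,\e_2)=((d-1)M,1,M)$ to $(d-1,1,1/M)$, and it preserves $c=2b$. This is again of the form~\eqref{dict}. We conclude that
\begin{equation}
\boxed{\;d'=1+(d-1)M,\qquad M'=\frac1M,\qquad \Pe'=M\,\Pe\;}
\label{dual}
\end{equation}
leaves the distribution of $w_1$ unchanged. It also preserves $R$, and hence the distribution of $\sqrt M\,v_1$. Applying the map twice returns the original parameters.

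If $d'$ is an integer larger than $d$, isotropy implies more: the vector $\sqrt M\vv$ is distributed as the first $d$ components of its dual. For example, the planar distribution at $M=2$ is the projection of the three-dimensional one at $M=1/2$. This is the coincidence seen in Ref.~\cite{Frydel}. Every pair of dimensions is related in this way, at $M=(d'-1)/(d-1)$.

The results of Ref.~\cite{PC} provide an independent check. In terms of $d$ and $d'$, the kinetic temperature and the kurtosis $\mathcal K=d\la|\vv|^4\ra/[(d+2)\la|\vv|^2\ra^2]-1$ found there become
\begin{gather}
k_BT_{\rm kin}=1+\frac{R^2}{dd'},\qquad
\mathcal K=\Bigl(\frac{R^2}{R^2+dd'}\Bigr)^{2}\mathcal K_\infty,\label{K}\\
\mathcal K_\infty=-\frac{2\,(4dd'-d-d'-2)}{(d+2)(d'+2)(dd'-1)}
=-\frac{2\,[(4d-1)M+3]}{(d+2)\,[(d-1)M+3]\,(dM+1)} .\label{Kinf}
\end{gather}
Both are symmetric under $d\leftrightarrow d'$.

\section{Phase diagram of the velocity distribution}
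\label{sec:phase}

The kurtosis is negative for all $M$ and $\Pe$, so its sign does not separate two regimes. We classify states by shape instead. A state is \emph{centred} if $P(\vv)$ is a non-increasing function of $|\vv|$. Otherwise $P$ has a local maximum at a non-zero speed, and we call it a \emph{ring} state. These are shapes of a single-particle distribution, not thermodynamic phases.

\subsection{Small inertia}

The logarithmic derivative with respect to $r$ of the function averaged in Eq.~\eqref{mix} is
\[
-r+\frac{\sigma r}{d}\;\frac{{}_0F_1(;\frac d2+1;\frac14\sigma r^2)}{{}_0F_1(;\frac d2;\frac14\sigma r^2)} .
\]
Comparing the two series term by term shows that their ratio is below one when $\sigma r>0$. The derivative is therefore negative for $r>0$ whenever $\sigma\le d$. Since $\sigma\le R^2$,
\begin{equation}
M\Pe^2\le d\quad\Longrightarrow\quad\text{centred}.
\label{low}
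\end{equation}

Expanding Eq.~\eqref{mix} to order $r^2$ shows that the curvature of $P$ at the origin has the sign of $\la q(\sigma)\ra$, where $q(\sigma)=(\sigma-d)e^{-\sigma/2}$. Explicitly,
\begin{equation}
\la q(\sigma)\ra=-\sum_{N\ge0}\frac{(d+2N)\,m_N}{N!}\Bigl(-\frac{M\Pe^2}2\Bigr)^{N}.
\label{curv}
\end{equation}
The origin can change between a maximum and a minimum only at a zero of this series.

To bound it from below, note that $[q(\sigma)+d]/\sigma=e^{-\sigma/2}+d(1-e^{-\sigma/2})/\sigma$ is decreasing. Thus $q(\sigma)+d\ge(\sigma/R^2)[q(R^2)+d]$ on $[0,R^2]$. Averaging with $\la\sigma\ra/R^2=m_1=1/d'$ gives $d'\la q\ra\ge q(R^2)-d(d-1)M$. Hence
\begin{equation}
(R^2-d)\,e^{-R^2/2}>d(d-1)M\quad\Longrightarrow\quad\text{ring, with a local minimum at }\vv=0 .
\label{ring1}
\end{equation}

\subsection{Large inertia}

Here we use the duality. In integer dimension, isotropy means that $w_1$ is distributed as $\rho\,\xi_d$, with an independent radius $\rho\in[0,1]$. Appendix~\ref{app:radial} shows that this remains true for every real dimension above two. Applying it to the dual particle, we find that for $d'>2$
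\begin{equation}
w_1\overset{\rm law}{=}\rho\,\xi_{d'},\qquad \rho\in[0,1]\text{ independent of }\xi_{d'} .
\end{equation}

Let $n\le d$ and $n<d'$. Let $\bm\zeta$ be an $n$-dimensional vector with density proportional to $(1-|\bm\zeta|^2)^{(d'-n)/2-1}$ on the unit ball. Integrating out $n-1$ coordinates shows that $\zeta_1$ is distributed as $\xi_{d'}$. An isotropic distribution is fixed by one marginal, so $(w_1,\dots,w_n)$ is distributed as $\rho\,\bm\zeta$.

If $d'\ge n+2$, the density of $\bm\zeta$ is non-increasing. Then $(w_1,\dots,w_n)$ is a mixture of uniform distributions on balls centred at the origin. The convolution of such a ball with an isotropic Gaussian $G$ decreases strictly with radius. Indeed, its radial derivative at $(r,\mathbf 0)$ is proportional to
\[
\int\bigl[G(r+h,\mathbf y)-G(r-h,\mathbf y)\bigr]\,\dd\mathbf y<0\qquad(r>0),
\]
where $h(\mathbf y)$ is the half-length of the chord at transverse position $\mathbf y$.

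It follows that the joint density of $n$ velocity components decreases strictly with radius whenever $(d-1)M\ge n+1$. For $n=d$,
\begin{equation}
M\ge\frac{d+1}{d-1}\quad\Longrightarrow\quad\text{centred, for every }\Pe .
\label{high}
\end{equation}
No ring can therefore form for $M\ge3$ in two dimensions, or for $M\ge2$ in three. The case $n=1$ shows that a single component in $d=2$ cannot be bimodal for $M\ge2$.

The threshold in Eq.~\eqref{high} is the value suggested in Ref.~\cite{Nakul}, which is thus a rigorous upper bound at all activities. It is also close to sharp. Frydel~\cite{Frydel} found numerically that the athermal curvature at the origin changes sign at $M=2.98708$ for $d=2$, at $1.86935$ for $d=3$, and at $1.94189$ for one component in $d=2$. Our bounds are $3$, $2$ and $2$.

\subsection{An exact criterion and the role of the kurtosis}

A state is centred exactly when it is a mixture of uniform distributions on balls. If the random radius of the ball is $\varrho$, then
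\begin{equation}
\nu_N\equiv\Bigl(1+\frac{2N}d\Bigr)\la|\vv|^{2N}\ra=\la\varrho^{2N}\ra .
\end{equation}
Conversely, suppose the $\nu_N$ are the moments of a non-negative variable $\varrho^2$. The corresponding mixture of balls has the same moments as $\vv$. It then has the same distribution, because the Gaussian tails of $\vv$ make its moment problem determinate.

By Stieltjes' theorem~\cite{Akhiezer}, \emph{a state is centred if and only if the Hankel matrices $(\nu_{i+j})_{i,j=0}^n$ and $(\nu_{i+j+1})_{i,j=0}^n$ are positive semidefinite for all $n$.} Their entries are given by Eq.~\eqref{v2N}. Every ring state is therefore detected by an explicit algebraic inequality of finite order.

The first non-trivial condition, $\nu_2\ge\nu_1^2$, singles out one contour of the kurtosis map of Ref.~\cite{PC}:
\begin{equation}
\mathcal K<-\frac2{d+4}\quad\Longrightarrow\quad\text{ring}.
\label{ring2}
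\end{equation}
By Eq.~\eqref{Kinf}, $\mathcal K_\infty<-2/(d+4)$ is equivalent to $d(d-1)(d+2)M^2<2(4d-1)M+6$. This holds for $M<M_0$, where
\begin{equation}
M_0(d)=\frac{4d-1+\sqrt{(4d-1)^2+6d(d-1)(d+2)}}{d(d-1)(d+2)} .
\end{equation}
In particular, $M_0(2)\approx2.11$ and $M_0(3)\approx0.94$.

Higher moments enlarge this range. A centred state must satisfy
\[
\Delta\equiv\la(\varrho^2-\nu_1)^4\ra=\nu_4-4\nu_1\nu_3+6\nu_1^2\nu_2-3\nu_1^4\ge0 .
\]
As $\Pe\to\infty$, $\nu_N/\Pe^{2N}$ tends to $(1+2N/d)m_N$. The following values, which can also be read from Table~I of Ref.~\cite{Frydel}, violate the condition:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{cc|cccc|c}
d&M&m_1&m_2&m_3&m_4&\lim\Delta/\Pe^8\\ \hline
2&\frac52&\frac27&\frac{26}{231}&\frac{4252}{82467}&\frac{446773}{17235603}&\approx-1.2\times10^{-4}\\
3&\frac54&\frac27&\frac{148}{1463}&\frac{12296}{302841}&\frac{2963056}{166865391}&\approx-1.0\times10^{-5}
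\end{array}
\]
Let $M_*(d)$ be the supremum of the inertias at which a ring occurs for some $\Pe$. By continuity in $M$ and Eq.~\eqref{high},
\begin{equation}
\tfrac52<M_*(2)\le3,\qquad \tfrac54<M_*(3)\le2 .
\end{equation}

\subsection{Re-entrance}

Fix $d\ge2$ and any $M_1\in(0,M_0(d))$. There is a constant $C$, independent of $\Pe$, such that the state is
\begin{equation}
\boxed{\;
\begin{array}{ll}
\text{centred}&\text{for } M\le d\,\Pe^{-2},\\[3pt]
\text{a ring}&\text{for } d\,\Pe^{-2}+C\,\Pe^{-4}\le M\le M_1,\\[3pt]
\text{centred}&\text{for } M\ge(d+1)/(d-1).
\end{array}\;}
\label{reentrance}
\end{equation}
The first and last lines are Eqs.~\eqref{low} and \eqref{high}.

For the middle line, note that on the compact interval $0\le M\le M_1$ the function $\mathcal K_\infty$ is continuous and strictly below $-2/(d+4)$, and $d'$ is bounded. By Eq.~\eqref{K} there is an $R_1$, with $R_1^2>d$ and independent of $\Pe$, such that Eq.~\eqref{ring2} applies whenever $R\ge R_1$ and $M\le M_1$. For $R<R_1$, take $C=d(d-1)R_1^2\,e^{R_1^2/2}$. The lower bound on $M$ means that $R^2-d\ge C/\Pe^2$, and so
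\[
(R^2-d)\,e^{-R^2/2}>\frac{d(d-1)R_1^2}{\Pe^2}>d(d-1)M .
\]
Equation~\eqref{ring1} then applies, which completes the proof.

For all sufficiently large $\Pe$ the middle interval is non-empty, so the shape is re-entrant. The first transition lies at $M=d/\Pe^2+O(\Pe^{-4})$. This fixes the coefficient in the heuristic estimate $M\sim\Pe^{-2}$ of Ref.~\cite{PC}.

\section{Discussion: trapped ABP, RTP and AOUP}
\label{sec:disc}

Consider an overdamped ABP with speed $v_0$ in a harmonic trap with relaxation rate $\omega$. Its stationary position is $(v_0/\omega)\wv+\sqrt{D/\omega}\,\mathbf g$, where $\wv$ is given by Eq.~\eqref{split} with $M=D_r/\omega$. All our results therefore apply to it, with $R^2=v_0^2/(\omega D)$. In particular, Eq.~\eqref{main} solves the recursion of Ref.~\cite{Frydel} for the position moments, and the duality exchanges soft and stiff traps. The density is centred if $v_0^2\le d\,\omega D$ or if $\omega\le D_r(d-1)/(d+1)$.

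The ABP, the RTP and the active Ornstein--Uhlenbeck particle (AOUP) have the same second moments once their persistence times are matched~\cite{PC}. The AOUP is Gaussian, so it is always centred. For the RTP the duality fails at fourth order. At the dual points $(d,M)=(2,2)$ and $(3,1/2)$, the ABP has $\la w_1^4\ra=11/200$ in both cases. The matched RTP has $1/16$ and $23/360$, as follows from the moments in Refs.~\cite{Frydel,Gueneau}. The duality thus distinguishes continuous reorientation from tumbling.

\section{Conclusion}
\label{sec:conc}

We have solved the steady-state velocity hierarchy of the inertial ABP at all orders and in all dimensions. One sum over Young diagrams gives the moments of a Cartesian component and of the component along the heading, and it determines the full distribution. The symmetry of this sum under transposition relates a particle of inertia $M$ to one of inertia $1/M$ in dimension $1+(d-1)M$. This duality rules out a ring for $M\ge(d+1)/(d-1)$ at any activity. Together with the bounds at smaller inertia, it proves that the shape of the distribution is re-entrant.

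Our results concern the steady state. They do not give closed forms for time-dependent moments or for the displacement. We have bracketed $M_*(d)$ without finding it exactly, and we have not shown that the ring states at fixed $\Pe$ form a single interval. A derivation of the duality at the level of trajectories also remains open.

\appendix

\section{Properties of Jack functions}
\label{app:jack}

Let $J_\lambda$ be the Jack symmetric function in the normalisation of Stanley~\cite{Stanley} and Macdonald~\cite[Ch.~VI.10]{Macdonald}, with parameter $\alpha$ and power sums $P_k$. We substitute
\[
\alpha=-\e_2/\e_1,\qquad P_k=(-\e_1)^{k-1}p_k .
\]
The following results are standard~\cite{Stanley,Macdonald}. The power-sum form of (J2) can be found in Refs.~\cite{ChapuyDolega,BCD}.

\begin{itemize}
\item[(J1)] Over the field of rational functions of the parameters, the $J_\lambda$ with $|\lambda|=N$ are a basis of the polynomials of degree $N$. The coefficient of $p_1^N$ in $J_\lambda$ is one.

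\item[(J2)] The Laplace--Beltrami operator
\[
\frac12\sum_{i,j}\Bigl[(i+j)P_iP_j\frac{\p}{\p P_{i+j}}+\alpha\,ij\,P_{i+j}\frac{\p^2}{\p P_i\p P_j}\Bigr]+\frac{\alpha-1}2\sum_ii(i-1)P_i\frac{\p}{\p P_i}
\]
has eigenvalue $\sum_{(i,j)\in\lambda}[\alpha(j-1)-(i-1)]$ on $J_\lambda$. After multiplication by $-\e_1$ and the substitution above, it becomes the operator~\eqref{D}, and $\cD J_\lambda=C_\lambda J_\lambda$.

\item[(J3)] By the Pieri rule, $p_1J_\lambda$ is a linear combination of the $J_{\lambda+\square}$. The $J_\lambda$ are orthogonal for a scalar product in which $\alpha\p_1$ is adjoint to $p_1$. Hence $\p_1J_\lambda$ is a linear combination of the $J_{\lambda-\square}$.

\item[(J4)] The one-row functions satisfy $\sum_nJ_{(n)}t^n/(\alpha^nn!)=\exp\bigl[\sum_kP_kt^k/(\alpha k)\bigr]$. Setting $t=\alpha y$ gives the series $H$ of Section~\ref{sec:solution}.

\item[(J5)] $P_1^N=\alpha^NN!\sum_{|\lambda|=N}J_\lambda\big/\prod_\square(\alpha a+l+1)(\alpha a+l+\alpha)$. In our variables,
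\[
p_1^N=N!\,(\e_1\e_2)^N\sum_{|\lambda|=N}\frac{J_\lambda}{\prod_{\square\in\lambda}[\e_2(a+1)-\e_1l]\,[\e_1(l+1)-\e_2a]} .
\]
\end{itemize}

For example, $J_{(2)}=p_1^2+\e_2p_2$ and $J_{(1,1)}=p_1^2+\e_1p_2$, with eigenvalues $\e_2$ and $\e_1$.

\section{Moments at a given heading}
\label{app:cond}

The Jacobi diffusion is reversible. Given $X(0)=X$, the variable $S$ is therefore distributed as $S_0$, where $S_s=\e_1\int_0^\infty e^{-\e_1t}X(s+t)\,\dd t$ and the diffusion runs forward from $X$. Integrating the derivative of $(e^{-\e_1s}S_s)^m$ gives
\[
S_0^m=m\e_1\int_0^\infty e^{-m\e_1s}X(s)\,S_s^{m-1}\,\dd s .
\]
By the Markov property, $G_m(X)=\la S^m|X\ra$ satisfies $G_m=m\e_1(m\e_1-L)^{-1}XG_{m-1}$, with $G_0=1$. The operator $L$ does not raise the degree of a polynomial, and its eigenvalues on polynomials are non-positive. Thus $G_m=\sum_{n=0}^mg_{m,n}X^n$, with coefficients uniquely fixed by
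\[
\bigl[\e_1m+nc+\e_2n(n-1)\bigr]g_{m,n}=\e_1m\,g_{m-1,n-1}+(n+1)(b+\e_2n)\,g_{m,n+1}.
\]

Put $k=m-n$ and $g_{m,n}=\binom mn\gamma_n\tilde\mu_{k,n}$, where $\gamma_0=1$ and $(b+\e_2n)\gamma_{n+1}=\e_1\gamma_n$. Using $m\binom{m-1}{n-1}=n\binom mn$ and $(n+1)\binom m{n+1}=k\binom mn$, we obtain
\[
\bigl[\e_1k+n(c+\e_1)+\e_2n(n-1)\bigr]\tilde\mu_{k,n}=n\bigl[b+\e_2(n-1)\bigr]\tilde\mu_{k,n-1}+\e_1k\,\tilde\mu_{k-1,n+1}.
\]
This is Eq.~\eqref{rec} with $c$ replaced by $c+\e_1$, which proves Eq.~\eqref{cond}.

\section{Radial representation in non-integer dimension}
\label{app:radial}

In this appendix $d>2$ is any real number, and $x(t)$ is the stationary diffusion with generator~\eqref{gegen}. We show that $w_1$ is distributed as $\rho\,\xi_d$, with $\rho\in[0,1]$ independent of $\xi_d$.

Let $\eta$ be distributed as $\xi_{d-1}$. For $x,y\in[-1,1]$ define
\[
x\circ y=xy+\sqrt{1-x^2}\sqrt{1-y^2}\;\eta,\qquad f^*(x,y)=\la f(x\circ y)\ra_\eta .
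\]
The eigenfunctions of $\mathcal L_d$ are the Gegenbauer polynomials $Q_n=C_n^{(d/2-1)}/C_n^{(d/2-1)}(1)$. Gegenbauer's product formula states that $Q_n^*(x,y)=Q_n(x)Q_n(y)$~\cite[\S18.17(ii)]{DLMF}. It has two consequences for polynomials $f$, and by uniform approximation for all continuous $f$:
\begin{itemize}
\item[(a)] Applying $e^{\tau\mathcal L_d}$ to the first argument of $f^*$ gives the same result as applying it to the second.
\item[(b)] The average of $f^*(x,y)$ over the stationary distribution of $x$ is $\la f(\xi_d)\ra$, whatever the value of $y$.
\end{itemize}

Consider a finite sum $Y=\sum_{j=0}^nh_j\,x(j\tau)$ with $h_j\ge0$. We claim that, given $x(0)=x$, it is distributed as $\rho\,(x\circ y)$. Here $(\rho,y)$ is a random pair independent of $\eta$, its distribution does not depend on $x$, and $0\le\rho\le\sum_jh_j$.

For $n=0$, take $\rho=h_0$ and $y=1$. For $n\ge1$, apply the induction hypothesis to $Y-h_0x(0)$, conditioned on $x(\tau)$. Averaging over $x(\tau)$ at fixed $x(0)=x$ applies $e^{\tau\mathcal L_d}$ to the first argument. By (a), we may instead let $y$ diffuse for a time $\tau$. Adding $h_0x$ then gives
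\[
h_0x+\rho\,(x\circ y)=\tilde\rho\,(x\circ\tilde y),\qquad
\tilde\rho\,\tilde y=\rho y+h_0,\qquad
\tilde\rho\sqrt{1-\tilde y^2}=\rho\sqrt{1-y^2}.
\]
The new pair does not depend on $x$ or $\eta$, and $\tilde\rho\le\rho+h_0$ by the triangle inequality. This proves the claim. By (b), averaging over $x(0)$ shows that $Y$ is distributed as $\rho\,\xi_d$, with independent factors.

Finally, choose $h_j=e^{-j\tau/M}-e^{-(j+1)\tau/M}$, so that $\sum_jh_j\le1$. Let $\tau\to0$ and $n\tau\to\infty$. By continuity of the paths and reversibility, $Y$ converges in distribution to $w_1$. The distributions of $\rho$ are supported on the compact interval $[0,1]$, so a subsequence of them converges. Its limit gives the required representation.

\end{document}
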